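# Sharp Dependence of the QAOA Success Probability on Circuit Depth for State Transfer

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the optimal success probability of the quantum approximate optimization algorithm (QAOA) depends on its depth $p$ for state transfer along an $N$-qubit XY chain. For any runtime proportional to $N$ and above the light-cone threshold $N/4$, the optimum over all angles is of order $\min\{pN^{-2/3},\sqrt{p/N},1\}$. It grows first linearly in $p$ and then as a square root. The quadratic growth and Grover-like depth $O(\sqrt N)$ proposed for this problem by Niu, Lu and Chuang therefore do not occur at linear runtime. The upper bound extends to every runtime $T$ at the cost of a factor $1+T/N$. The matching schedules come from an explicit recursion, and they reach infidelity $16(N/p)^{2/3}$ within runtime $7p$. When the runtime is unrestricted, we prove that one fixed depth gives success probability arbitrarily close to one for every $N$.

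## I. Introduction

The quantum approximate optimization algorithm (QAOA) alternates between two fixed Hamiltonians and treats the durations as variational parameters [1]. Each layer costs coherence and control precision, so one wants to know how much success probability a layer can buy. A complete answer needs both a good schedule and a bound that holds for every schedule.

Niu, Lu and Chuang [2] posed this question for state transfer in a uniform XY chain with phase control on the last qubit. From a perturbative treatment of one periodic schedule, they argued that the success probability grows as $p^2$ at low depth and that depth $O(\sqrt N)$ suffices. They also optimized chains of up to 20 qubits numerically, with fixed and with unlimited runtime.

The closest other results come from quantum communication. Free evolution has a first arrival peak of probability of order $N^{-2/3}$, a scaling found by Bose [3]. Given unlimited time, it transfers the state arbitrarily well exactly when $N+1$ is a prime, twice a prime, or a power of two [4]. A receiver can collect the dispersed excitation with tunable couplings [5], or with two-qubit gates to an uncoupled memory qubit [6]. Numerical control of a single bond gives high fidelity in linear time [7, 8], with at most $4N$ switches for $N\le50$ in Ref. [7]. Recent rigorous limits concern the control time [9, 10], or the depth of QAOA with a Grover mixer [12]. For the present problem at linear runtime, the standard hybrid argument [11] gives only the bound $O(p^2N^{-2/3})$, and hence $p=\Omega(N^{1/3})$. We know of no earlier matching bounds on the depth.

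In this work we prove that, at linear runtime, the optimal success probability has the order of

$$
\Phi_N(p)=\min\big\{pN^{-2/3},\ \sqrt{p/N},\ 1\big\}. \tag{1}
$$

This is the order of the probability flux that reaches the last qubit during the best $p$ units of time. We show that no schedule collects more than a constant times this amount, and that phase control alone collects a constant fraction of it. In particular, the depth needed for any fixed success probability in $(0,1)$ is $\Theta(N)$. With unlimited runtime the answer is different: a depth independent of $N$ suffices.

Section II defines the problem and states the results. Section III proves the upper bound, and Sec. IV relates it to the quantum speed limit and the Grover scaling. Section V constructs the schedules for fixed and for unlimited runtime. Section VI concludes.

## II. QAOA for State Transfer on a Uniform Chain

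We use the model of Ref. [2] on an open chain of $N\ge2$ qubits. Let $|j\rangle$ be the state with one excitation at site $j$. On these states the two Hamiltonians are

$$
\hat H_C=P=|N\rangle\langle N|,\qquad 
\hat H_B=\sum_{j=1}^{N-1}\big(\sigma^x_j\sigma^x_{j+1}+\sigma^y_j\sigma^y_{j+1}\big)=2A, \tag{2}
$$

where $A$ is the adjacency matrix of the path. A depth-$p$ schedule has durations $\delta_j,\gamma_j\ge0$. Its unitary, runtime and success probability are

$$
U_p=e^{-i\gamma_pP}e^{-2i\delta_pA}\cdots e^{-i\gamma_1P}e^{-2i\delta_1A},\qquad
t_f=\sum_j(\delta_j+\gamma_j),\qquad F=|\langle N|U_p|1\rangle|^2 . \tag{3}
$$

Let $F_N^*(p,T)$ be the supremum of $F$ over schedules with $t_f\le T$. It is nondecreasing in $p$ and $T$. We write $X\lesssim Y$ if $X\le CY$ for an absolute constant $C$, and $X\asymp Y$ if this holds in both directions.

**Theorem 1.** For all $N$, $p$ and $T$,

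$$
F_N^*(p,T)\lesssim(1+T/N)\,\Phi_N(p).
$$

**Theorem 2.** (a) For all sufficiently large $N$ and all $1\le p\le N/2$,

$$
F_N^*(p,\ N/4+7p)\gtrsim\Phi_N(p).
$$

(b) For all $N$ and $p$,

$$
F_N^*(p,7p)\ge1-16\,(N/p)^{2/3}.
$$

**Theorem 3.** There is an absolute constant $p_0$ such that $F_N^*(p_0,\infty)=1$ for every $N$.

To prepare the proofs, put $n=N+1$ and $\theta_k=k\pi/n$ for $k=1,\dots,N$. The eigenvalues of $A$ are $E_k=2\cos\theta_k$. The $k$th eigenvector has weight $w_k=(2/n)\sin^2\theta_k$ on each end site. The free transfer and return amplitudes are

$$
f(t)=\langle N|e^{-iAt}|1\rangle=\sum_k(-1)^{k+1}w_ke^{-iE_kt},\qquad
g(t)=\langle N|e^{-iAt}|N\rangle=\sum_kw_ke^{-iE_kt}. \tag{4}
$$

Closed walks of length less than $2N$ from the last site cannot distinguish the chain from a half-line. The spectral density of the half-line is $\rho(E)=\sqrt{4-E^2}/2\pi$, and $\int e^{-iEt}\rho\,dE=J_1(2t)/t$. The two spectral measures thus share their moments below order $2N$. Taylor's theorem gives

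$$
\Big|g(t)-\int_{-2}^2e^{-iEt}\rho(E)\,dE\Big|\le\frac{2(2|t|)^{2N}}{(2N)!}\le2^{1-N}\qquad(|t|\le N/4). \tag{5}
$$

## III. Upper Bound on the Success Probability as a Function of Circuit Depth

In this section we prove Theorem 1. We write the success amplitude as a sum of $p$ samples of $f$ and bound what such a sum can extract from $f$. The theorem is trivial for $p\ge N$, so we assume $p<N$.

### A. The amplitude as a sum of samples

Let $t_j=2(\delta_1+\dots+\delta_j)$, so that $t_p\le2T$. Define

$$
v_j=e^{iAt_j}|N\rangle,\qquad R_j=1+(e^{-i\gamma_j}-1)|v_j\rangle\langle v_j|.
$$

Then $U_p=e^{-iAt_p}R_p\cdots R_1$. Put $\chi_j=R_j^\dagger\cdots R_p^\dagger v_p$ for $j\le p$, and $\chi_{p+1}=0$. Each difference $\chi_j-\chi_{j+1}$ equals $\bar c_jv_j$ for some $|c_j|\le2$. Therefore

$$
\langle N|U_p|1\rangle=\langle\chi_1|1\rangle=\sum_{j=1}^pc_jf(t_j). \tag{6}
$$

Divide the layers into blocks $I_m=\{j:(m-1)N/4\le t_j<mN/4\}$, where $1\le m\le K$ and $K\le1+8T/N$. Let $p_m=|I_m|$ and

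$$
u_m(E)=\sum_{j\in I_m}c_je^{-iEt_j}.
$$

The sum $\sum_{j\in I_m}\bar c_jv_j$ telescopes, so its norm is at most 2. Its squared norm equals $\sum_{j,j'\in I_m}c_j\bar c_{j'}g(t_j-t_{j'})$. By Eq. (5),

$$
\int_{-2}^2|u_m(E)|^2\rho(E)\,dE\le4+4p^2\,2^{1-N}\le13. \tag{7}
$$

The hybrid argument uses only $|c_j|\le2$. Equation (7) is the additional consequence of unitarity that we exploit.

### B. A sampling inequality

The times $t_j$ may cluster arbitrarily, so we need an inequality with no separation hypothesis. We average over translations, an idea from pointwise inequalities for exponential sums [13] (see also Ref. [14]). We combine it with the rearrangement step used for eigenvalue sums by Li and Yau [15].

**Lemma 1.** Let $h(t)=\int\hat h(E)e^{-iEt}dE$, where $\hat h\in L^2$ is supported in a bounded interval $B_0$. Let $B_1$ and $B_2$ be $B_0$ extended at both ends by $\eta>0$ and by $2\eta$. For any real $t_1,\dots,t_r$ and any $u(E)=\sum_{j=1}^rc_je^{-iEt_j}$,

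$$
\Big|\sum_{j=1}^rc_jh(t_j)\Big|^2\le\frac{|B_1|}{4\pi\eta}\,\|u\|_{L^2(B_2)}^2\sup_{|S|\le2\pi r/|B_1|}\int_S|h(t)|^2dt . \tag{8}
$$

The supremum is over measurable $S\subset\mathbb R$. In particular, the left side is at most $(r/2\eta)\,\|u\|^2_{L^2(B_2)}\|h\|_\infty^2$.

*Proof.* Let $\{\epsilon_\nu\}$ be an orthonormal basis of the span of the functions $e^{-iEt_j}$ in $L^2(B_1)$. It has at most $r$ elements. For $|x|\le\eta$,

$$
\sum_jc_jh(t_j)=\int_{B_1}\hat h(E-x)\,u(E-x)\,dE .
$$

The translate $u(\cdot-x)$ lies in the same span and has norm at most $\|u\|_{L^2(B_2)}$. By Cauchy–Schwarz,

$$
\Big|\sum_jc_jh(t_j)\Big|^2\le\|u\|^2_{L^2(B_2)}\sum_\nu|G_\nu(x)|^2,\qquad G_\nu(x)=\int_{B_1}\hat h(E-x)\epsilon_\nu(E)\,dE .
$$

Average this over $|x|\le\eta$, and enlarge the range of integration on the right to $\mathbb R$. Plancherel's theorem gives

$$
\sum_\nu\int|G_\nu|^2dx=\frac1{2\pi}\int|h(t)|^2\,\Xi(t)\,dt,\qquad
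\Xi(t)=\sum_\nu\Big|\int_{B_1}\epsilon_\nu(E)e^{iEt}dE\Big|^2 .
$$

Bessel's inequality gives $\Xi\le|B_1|$, and Plancherel's theorem gives $\int\Xi\le2\pi r$. Under these constraints, $\int|h|^2\Xi$ is largest when $\Xi=|B_1|$ on a set of measure $2\pi r/|B_1|$ where $|h|$ is largest. This proves Eq. (8). ∎

### C. Summation over blocks

The density $\rho$ vanishes at the band edges, so we split the sum (4) for $f$ according to $\theta_k$.

- The central piece $f_0$ contains the modes with $\pi/4\le\theta_k\le3\pi/4$.
- For each $s=\pi/8,\pi/16,\dots$ with $s\ge n^{-1/4}$, a side piece $f_s$ contains the modes with $s\le\theta_k<2s$. Its mirror image under $\theta\to\pi-\theta$ is treated identically.
- The remaining modes lie within $2n^{-1/4}$ of $0$ or $\pi$ and have total weight $O(n^{-3/4})$. Since $\|\chi_1\|=1$, they contribute $O(n^{-3/8})$ to $\langle\chi_1|1\rangle$.

Let $d(t)$ be the distance from $t$ to $n(\mathbb Z+\frac12)$, the set of times at which a wave front reaches site $N$. Write $\tilde t=n+|t|$. Appendix A shows that, for all real $t$,

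$$
|f_s(t)|^2\lesssim\frac{s^4\,\tilde t}{n^2},\qquad
|f_0(t)|^2\lesssim\frac{\tilde t}{n^2}+\frac1{\sqrt{\tilde t\,\big(d(t)+\tilde t^{1/3}\big)}} . \tag{9}
$$

To localize a piece near block $m$, fix a Schwartz function $\sigma$ with integral one and Fourier support in $[-1,1]$. Take $\eta=1/10$ for the central piece and $\eta=s^2/10$ for a side piece. Let $\omega$ be the convolution of $\eta\sigma(\eta t)$ with the indicator function of $|t-mN/4|\le n$. Its Fourier support lies in $[-\eta,\eta]$. Put $\Lambda(t)=1+|t-mN/4|/n$. Since $n\eta\ge\sqrt n/10$,

$$
|1-\omega(t_j)|\lesssim n^{-3}\quad(j\in I_m),\qquad |\omega(t)|\lesssim\Lambda(t)^{-2}. \tag{10}
$$

Multiplying each piece by its $\omega$ in every block thus changes Eq. (6) by $O(n^{-2})$ in total. We now apply Lemma 1 with $u=u_m$, taking $B_0$ to be the energy interval of the piece extended by $\eta$. Note that $\tilde t/(mn)$ and its inverse are both $O(\Lambda)$.

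For a side piece, $2-2\cos s>0.4s^2$, so $B_2\subset[1,\,2-s^2/10]$. There $\rho\gtrsim s$, and Eq. (7) gives $\|u_m\|^2_{L^2(B_2)}\lesssim1/s$. Equations (9) and (10) give $\|\omega f_s\|_\infty^2\lesssim s^4m/n$. Hence

$$
\Big|\sum_{j\in I_m}c_j(\omega f_s)(t_j)\Big|\lesssim\sqrt{s\,mp_m/n},
$$

which is summable over the dyadic values of $s$.

For the central piece, $\rho\gtrsim1$ on $B_2$, and

$$
|\omega f_0|^2\lesssim\Lambda^{-3}\Big[\frac mn+(mn)^{-1/2}\big(d+(mn)^{1/3}\big)^{-1/2}\Big].
$$

Let $|S|\lesssim p_m$. Within one period of $d$, the integral of $(d+(mn)^{1/3})^{-1/2}$ over $S$ is $O(\min\{p_m(mn)^{-1/6},\sqrt{p_m}\})$. The factor $\Lambda^{-3}$ is summable over the periods. Therefore

$$
\int_S|\omega f_0|^2\lesssim\frac{mp_m}n+\min\Big\{\frac{p_m}{(mn)^{2/3}},\sqrt{\frac{p_m}{mn}}\Big\}.
$$

Adding all pieces and blocks, we obtain

$$
\sqrt F\lesssim n^{-3/8}+\sum_{m=1}^K\sqrt{\frac{mp_m}n}+\sum_{m=1}^K\min\Big\{\frac{p_m^{1/2}}{(mn)^{1/3}},\Big(\frac{p_m}{mn}\Big)^{1/4}\Big\}. \tag{11}
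$$

At most $\min(K,p)$ blocks are nonempty, so the first sum is at most $\sqrt{K\min(K,p)\,p/n}$. By Hölder's inequality, the second sum is both $O(K^{1/6}p^{1/2}n^{-1/3})$ and $O(K^{1/2}(p/n)^{1/4})$. Since $n^{-3/4}\le\Phi_N(p)$,

$$
F\lesssim K\Phi_N(p)+K\min(K,p)\,p/N .
$$

If $p\le N^{1/3}$, the last term is at most $Kp^2/N\le K\Phi_N(p)$. Otherwise it is at most $(K\Phi_N(p))^2$, and either $K\Phi_N(p)\le1$ or $F\le1<K\Phi_N(p)$. In every case $F\lesssim K\Phi_N(p)$. This proves Theorem 1. ∎

## IV. Quantum Speed Limit and the Grover Scaling

We next locate the runtime at which the law (1) sets in, using the standard exponential-weight argument. Let $X=\sum_jj|j\rangle\langle j|$ and $\mu>0$. The operator $e^{\mu X}$ commutes with $P$. The Hermitian part of $-ie^{\mu X}Ae^{-\mu X}$ has norm at most $2\sinh\mu$. Since $t_p\le2T$, at every depth

$$
\sqrt F\le\exp\big[4T\sinh\mu-\mu(N-1)\big]. \tag{12}
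$$

For $T=\tau N$ with $\tau<1/4$, a small $\mu$ makes this exponentially small in $N$. For $\tau>1/4$, combine Theorem 1 with Theorem 2(a) at depth $\min\{p,\lfloor\varepsilon N\rfloor\}$, where $\varepsilon=\min\{1/2,(\tau-1/4)/7\}$. This gives the main scaling law.

**Corollary.** For each fixed $\tau>1/4$ there are constants $c_\tau,C_\tau>0$ such that, for all large $N$ and all $p\ge1$,

$$
c_\tau\Phi_N(p)\le F_N^*(p,\tau N)\le C_\tau\Phi_N(p).
$$

The threshold $N/4$ is consistent with the suppression time $0.246N$ fitted in Ref. [2]. The depth dependence differs from the one proposed there. At linear runtime, depth $O(\sqrt N)$ gives only $F=O(N^{-1/4})$. More generally, Theorem 1 and Eq. (12) show that a constant success probability requires

$$
p\,T^2=\Omega(N^3).
$$

Depth $O(\sqrt N)$ thus requires $T=\Omega(N^{5/4})$. The discrepancy arises because the expansion in Ref. [2] gives the transfer amplitude a nonzero term of first order in the step length. That term is proportional to $\langle N|\hat H_B|1\rangle$, which vanishes for $N\ge3$.

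## V. Explicit Optimization of the QAOA

In this section we construct schedules that prove Theorems 2 and 3.

### A. Construction of the angles

Burgarth, Giovannetti and Bose [6] accumulate the arriving amplitude in an uncoupled memory qubit. The ansatz (3) has no such qubit and no gate that could address one. We use the imaginary part of the wave function as the memory.

In the basis $(-i)^{j-1}|j\rangle$, the matrix $-iA$ is real and antisymmetric. Call a vector real if it has real coordinates in this basis, and let $e=(-i)^{N-1}|N\rangle$. Fix $0<\Delta\le1/2$ and a delay $t_0\ge0$. Then $W=e^{-iA\Delta}$ is real orthogonal.

Choose $\delta_1=(t_0+\Delta)/2$ and $\delta_j=\Delta/2$ for $j\ge2$. Write the state after layer $j$ as $y_j+ix_j$ with $x_j,y_j$ real, starting from $y_0=e^{-iAt_0}|1\rangle$ and $x_0=0$. Just before the $j$th phase rotation, the amplitude along $e$ is $a_j+ib_j$, where

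$$
a_j=\langle e,Wy_{j-1}\rangle,\qquad b_j=\langle e,Wx_{j-1}\rangle .
$$

Choose $\gamma_j\in[0,2\pi)$ so that

$$
e^{-i\gamma_j}(a_j+ib_j)=(1-\Delta)a_j+ib_j',\qquad b_j'=(-1)^j\sqrt{b_j^2+\Delta(2-\Delta)a_j^2}. \tag{13}
$$

This is possible because $a_j+ib_j$ and the right side have the same modulus. The angles are computed in advance by this recursion, and the runtime satisfies

$$
t_f\le(t_0+p\Delta)/2+2\pi p. \tag{14}
$$

The real part now obeys a closed linear equation:

$$
y_j=(1-\Delta P)Wy_{j-1},\qquad D_p:=1-\|y_p\|^2=\Delta(2-\Delta)\sum_{j=1}^pa_j^2 . \tag{15}
$$

Thus $D_p$ is the probability that $p$ weak measurements at site $N$ would detect the excitation. The unitary circuit achieves almost the same probability.

**Lemma 2.** The schedule (13) has $F\ge\cos^2(2\Delta)\,D_p$.

*Proof.* Let $Z=1-2P$. We have $x_j=ZWx_{j-1}+(b_j'+b_j)e$. Hence $\tilde x_j=(-1)^jx_j$ satisfies

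$$
\tilde x_j=-ZW\tilde x_{j-1}+r_je,\qquad r_j=|b_j'|+(-1)^jb_j\ge0. \tag{16}
$$

Consider the real vector

$$
\beta=2(1+W)^{-1}e=e+i\tan(A\Delta/2)\,e .
$$

The matrix $i\tan(A\Delta/2)$ is real and antisymmetric, with norm at most $\tan\Delta$. Therefore $\langle e,\beta\rangle=1$, and the angle between $e$ and $\beta$ is at most $\Delta$. From $W\beta=2e-\beta$ we get $\langle e,W\beta\rangle=1$, and so $-ZW\beta=\beta$.

The cone of real vectors within angle $\Delta$ of $\beta$ is convex and contains $e$. It is invariant under $-ZW$, which is orthogonal and fixes $\beta$. By Eq. (16), every $\tilde x_j$ lies in this cone, so $\tilde x_p$ is within angle $2\Delta$ of $e$. Since $\|x_p\|^2=D_p$, we conclude that $F\ge\langle e,x_p\rangle^2\ge\cos^2(2\Delta)D_p$. ∎

Iterating Eq. (15) gives the renewal equation familiar from first-detection problems [16, 17]:

$$
a_j+\Delta\sum_{l<j}g\big((j-l)\Delta\big)\,a_l=i^{N-1}f(t_0+j\Delta). \tag{17}
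$$

### B. Results for fixed $t_f$

**1. Low and intermediate depth.** Let $p\le N/2$ and $\Delta=1/2$. By Eq. (5) and the bound $|J_1(x)|\lesssim x^{-1/2}$, we have $\sum_{r=1}^p|g(r/2)|\lesssim1$. Young's convolution inequality applied to Eq. (17) then gives

$$
\sum_{j=1}^p|f(t_0+j/2)|^2\lesssim\sum_{j=1}^pa_j^2\lesssim D_p .
$$

Integrating the left side over $t_0\in[N/2,n/2]$ gives the integral of $|f|^2$ over $[n/2,(n+p)/2]$. Appendix A shows that, for large $N$,

$$
\int_{n/2}^{(n+p)/2}|f(t)|^2dt\gtrsim\Phi_N(p). \tag{18}
$$

Some $t_0$ in this range therefore has $D_p\gtrsim\Phi_N(p)$. Lemma 2 gives $F\gtrsim\Phi_N(p)$, and Eq. (14) gives $t_f\le N/4+7p$. This proves Theorem 2(a). ∎

**2. Large depth.** Take $t_0=0$ and let $M=(1-\Delta P)W$. We bound the mean detection time through a generating function, in the spirit of Ref. [16].

An eigenvector of $M$ with eigenvalue of modulus one would be an eigenvector of $W$ orthogonal to $e$. There is none, since $W$ has simple spectrum and every $w_k$ is positive. Hence $y_j\to0$, and

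$$
a(z)=\sum_{j\ge1}a_jz^j=z\,\langle e,W(1-zM)^{-1}y_0\rangle
$$

is a rational function of degree at most $N$ with no pole in the closed unit disc. Unless it is constant, it takes each value at most $N$ times. The area formula and the maximum principle give

$$
\sum_{j\ge1}j\,a_j^2=\frac1\pi\int_{|z|<1}|a'(z)|^2\,d^2z\le N\max_{|z|=1}|a(z)|^2. \tag{19}
$$

Put $z=e^{i\Delta E}$ with $|\Delta E|\le\pi$. By continuity we may assume that $E$ is not an eigenvalue. We take generating functions in Eq. (17), using $\sum_kw_k=1$, $\sum_k(-1)^kw_k=0$ and

$$
\frac{e^{ix}}{1-e^{ix}}=-\frac12+\frac i2\cot\frac x2 .
$$

The result is

$$
|a(z)|^2=\frac{\mathcal G_-^2}{\Delta^2\big[(1-\Delta/2)^2+\mathcal G_+^2\big]},\qquad
\mathcal G_\pm=\sum_k(\pm1)^{k+1}w_k\,\frac\Delta2\cot\frac{\Delta(E-E_k)}2 .
$$

For $|x|\le\pi+1$ we have $|\frac12\cot\frac x2-\frac1x|\le\frac23$. So $\mathcal G_+$ and $\mathcal G_-$ differ by at most $1/3$ from the resolvent entries

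$$
\langle N|(E-A)^{-1}|N\rangle=\frac{\pi_{N-1}}{\pi_N},\qquad\langle N|(E-A)^{-1}|1\rangle=\frac1{\pi_N},
$$

respectively. Here $\pi_r(E)$ is the characteristic polynomial of the path on $r$ sites.

The recurrence $\pi_{r+1}=E\pi_r-\pi_{r-1}$ gives $\pi_N^2+\pi_{N-1}^2-E\pi_N\pi_{N-1}=1$. Thus $|\pi_N|+|\pi_{N-1}|\ge1$ for $|E|\le2$. The same inequality holds for $|E|\ge2$, where $|\pi_N|\ge1$. It follows that $|\mathcal G_-|\le|\mathcal G_+|+5/3$. Since $1-\Delta/2\ge3/4$, Cauchy–Schwarz gives

$$
|a(z)|^2\le\frac{1+(20/9)^2}{\Delta^2}<\frac6{\Delta^2}.
$$

By Eqs. (15) and (19),

$$
1-D_p=\Delta(2-\Delta)\sum_{j>p}a_j^2\le\frac{12N}{\Delta p}.
$$

Lemma 2 now yields $1-F\le4\Delta^2+12N/(\Delta p)$. For $p\ge12N$, choose $\Delta=(3N/2p)^{1/3}\le1/2$. Then

$$
1-F\le12\,(3N/2p)^{2/3}<16\,(N/p)^{2/3},
$$

and Eq. (14) gives $t_f\le7p$. For $p<12N$ the claimed bound is negative and holds trivially. This proves Theorem 2(b). ∎

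### C. Results for unlimited $t_f$

At depth one, integer relations among the $E_k$ obstruct transfer for most $N$ [4]. We construct an evolution that respects all these relations and reduces the chain to at most eleven levels.

Let $\mathcal T$ be the closure of $\{e^{-iAt}:t\ge0\}$, which is a compact group. By Kronecker's theorem, $\mathcal T$ consists of the unitaries that are diagonal in the eigenbasis of $A$ and whose eigenvalues $z_k$ satisfy

$$
\prod_kz_k^{\ell_k}=1\quad\text{whenever }\ \sum_k\ell_kE_k=0,\ \ \ell_k\in\mathbb Z .
$$

**Lemma 3.** There is an absolute constant $c_0>0$ such that, for every $N\ge2$, some $V\in\mathcal T$ has the following properties.

1. $V^{11}=1$.
2. The eigenvalue of $V$ on the $k$th mode determines the parity of $k$.
3. Every spectral projector $\Pi_\lambda$ of $V$ satisfies $\|\Pi_\lambda|N\rangle\|^2\ge c_0$.
4. If $1$ is an eigenvalue of $V$, then $\|\Pi_1|N\rangle\|^2=1/2$.

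The proof is in Appendix B. Let $\mathcal H$ be the span of the vectors $\Pi_\lambda|N\rangle$. It has dimension at most 11 and is invariant under $V$ and $P$. By property 2, $|1\rangle=\sum_\lambda\pm\Pi_\lambda|N\rangle$ lies in $\mathcal H$.

**Controllability on $\mathcal H$.** By property 4, $\sum_{r=0}^{10}\langle N|V^r|N\rangle$ equals $0$ or $11/2$. It is not $1$, so $\langle N|V^r|N\rangle\ne0$ for some $1\le r\le10$. Since 11 is prime, the vectors $\xi_l=V^{rl}|N\rangle$, $0\le l\le10$, span $\mathcal H$. Consecutive ones are not orthogonal.

The operators $iP_l=i|\xi_l\rangle\langle\xi_l|$ generate the Lie algebra $\mathfrak u(\mathcal H)$, by the usual induction along a connected chain (compare Ref. [18]). Suppose the generated algebra contains $\mathfrak u(\mathcal H')$, where $\mathcal H'=\mathrm{span}(\xi_0,\dots,\xi_l)$. Write $\xi_{l+1}=\xi'+\xi''$ with $0\ne\xi'\in\mathcal H'$ and $\xi''\perp\mathcal H'$. Commuting $iP_{l+1}$ with $i|\xi'\rangle\langle\xi'|$ gives a nonzero multiple of $|\xi'\rangle\langle\xi''|-\mathrm{h.c.}$, unless $\xi''=0$. Commutators with $\mathfrak u(\mathcal H')$ then give $|y\rangle\langle\xi''|-\mathrm{h.c.}$ for every $y\in\mathcal H'$. Subtracting these terms and an element of $\mathfrak u(\mathcal H')$ from $iP_{l+1}$ gives $i|\xi''\rangle\langle\xi''|$. This completes the induction.

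**A depth independent of $N$.** Call a finite product of rotations $e^{-i\gamma P_l}$ a word. The real span of the operators $O\,iP_l\,O^{-1}$, over all words $O$, is closed under commutators with the generators. It therefore equals $\mathfrak u(\mathcal H)$. Choose a basis $\{O_\nu\,iP_{l_\nu}O_\nu^{-1}\}$ among them. The map

$$
(\gamma_\nu)\ \mapsto\ \prod_\nu O_\nu e^{-i\gamma_\nu P_{l_\nu}}O_\nu^{-1}
$$

sends $0$ to the identity and has an invertible derivative there.

In the basis of normalized vectors $\Pi_\lambda|N\rangle$, this construction depends only on the spectrum of $V$ and, smoothly, on the weights $\|\Pi_\lambda|N\rangle\|^2$. By the inverse function theorem with parameters, the image of the map contains a fixed neighborhood of the identity for all nearby weights. A fixed power of that neighborhood covers the compact connected group $U(\mathcal H)$.

There are finitely many possible spectra, and the weights allowed by properties 3 and 4 form a compact set. The preceding arguments apply at every point of this set. Hence there is one bound on the word length needed to produce any element of $U(\mathcal H)$, valid for all $N$. In particular, a word of bounded length maps $|1\rangle$ to $|N\rangle$.

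Finally, $e^{-i\gamma P_l}=V^{rl}e^{-i\gamma P}V^{-rl}$. The word is thus a circuit of the form (3), of bounded depth, whose mixing steps are powers of $V$. Each power lies in $\mathcal T$ and is approximated arbitrarily well by some $e^{-2i\delta A}$ with $\delta\ge0$. This proves Theorem 3. ∎

## VI. Summary

We have determined the optimal success probability of QAOA state transfer at linear runtime, up to constant factors and for all depths. It grows linearly in $p$ up to $p\sim N^{1/3}$, then as $\sqrt p$, and saturates at $p\sim N$. An explicit schedule reaches infidelity $\varepsilon$ with depth and runtime $O(N\varepsilon^{-3/2})$. With unlimited runtime a fixed depth suffices, so the growth of depth with $N$ seen in the unconstrained numerical searches of Ref. [2] cannot persist for the true supremum.

Several questions remain open. We have not found the optimal constants or the optimal dependence on $\varepsilon$, and we do not claim that Theorem 1 is tight for $T\gg N$. Theorem 3 concerns a supremum, and its proof gives neither a numerical value of $p_0$ nor an upper bound on the runtime. It would be interesting to know whether some polynomial runtime allows depth $N^{1-c}$ for a constant $c>0$.

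## Appendix A: Estimates for the free amplitude

### 1. Proof of Eq. (9)

We use two standard estimates for $\sum_ke^{2\pi i\Theta(k)}$ over an interval [19, Theorems 2.1 and 2.2].

- *First-derivative test.* If $\Theta'$ is monotone and stays at distance at least $\lambda$ from the integers, the sum is $O(1/\lambda)$.
- *Second-derivative test.* If $|\Theta''|\asymp\lambda$ and the interval has length at most $L$, with $L\ge1$, the sum is $O(L\lambda^{1/2}+\lambda^{-1/2})$.

For the sum (4), with $\theta=k\pi/n$,

$$
\Theta(k)=\frac k2-\frac t\pi\cos\theta,\qquad\Theta'=\frac12+\frac tn\sin\theta,\qquad\Theta''=\frac{\pi t}{n^2}\cos\theta .
$$

Both $w_k$ and $\Theta'$ are monotone on either side of $\theta=\pi/2$. By partial summation, inserting $w_k$ multiplies each estimate by at most a constant times the largest weight in the range.

By complex conjugation we may assume $t\ge0$. For $t\le n/4$, the first test gives $|f_s|\lesssim s^2/n$ and $|f_0|\lesssim1/n$. For $t\ge n^2$, Eq. (9) follows from the trivial bounds $|f_s|\lesssim s^3$ and $|f_0|\le1$. So let $n/4<t<n^2$.

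For a side piece, the second test with $\lambda=t/n^2$ and $L=ns$ gives

$$
|f_s|\lesssim\frac{s^2}n\Big(s\sqrt t+\frac n{\sqrt t}\Big)\lesssim\frac{s^2\sqrt t}n .
$$

For the central piece, put $x=\theta-\pi/2$ and $x_0=(\max\{d,t^{1/3}\}/t)^{1/2}$. Consider first the modes with $|x|\le x_0$.

- If $d\ge t^{1/3}$, then $\Theta'$ stays at distance at least $d/2n$ from the integers, because $1-\cos x\le x^2/2$. These modes contribute $O(1/d)$, and $1/d\le(td)^{-1/4}$.
- If $d<t^{1/3}$, counting the modes gives $O(x_0+1/n)=O(t^{-1/3})$.

In both cases the contribution is $O((tx_0)^{-1/2})$.

On a dyadic range $\xi<|x|\le2\xi$ with $x_0\le\xi\le\pi/4$, apply the second test with $\lambda=t\xi/n^2$ and $L=n\xi$. The contribution is $O(\xi^{3/2}\sqrt t/n+(t\xi)^{-1/2})$. Summing over the ranges gives

$$
|f_0|\lesssim\sqrt t/n+(tx_0)^{-1/2},
$$

which is Eq. (9). ∎

### 2. Proof of Eq. (18)

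Let $x=2t\in[n,3n/2]$. The method of images gives

$$
f(t)=\sum_{r\in\mathbb Z}\Big[(-i)^{n-2+2rn}J_{n-2+2rn}(x)-(-i)^{n+2rn}J_{n+2rn}(x)\Big].
$$

The terms with $r\ne0,-1$ have order at least $3n-2$ in absolute value. Their sum is exponentially small, because $|J_\nu(x)|\le(x/2)^\nu/\nu!$ for integers $\nu\ge0$. Up to a phase, the other terms sum to

$$
J_{n-2}+2J_n+J_{n+2}=4(J_n+J_n'')=\frac{4n^2}{x^2}J_n-\frac4xJ_n' .
$$

Since $|J_n'|\le1$, we get $|f(x/2)|\ge|J_n(x)|-O(1/n)$. As $p/n^2=o(\Phi_N(p))$, it suffices to show that $\int_n^{n+p}J_n^2\,dx\gtrsim\Phi_N(p)$.

We use two consequences of the uniform large-order expansion of $J_n$ [20]. Uniformly for bounded $y$,

$$
J_n(n+yn^{1/3})=(2/n)^{1/3}\mathrm{Ai}(-2^{1/3}y)+O(1/n). \tag{A1}
$$

Uniformly for $n+n^{1/3}\le x\le2n$,

$$
J_n(x)=\sqrt{2/\pi}\,(x^2-n^2)^{-1/4}\Big[\cos\alpha(x)+O\big(n^{1/2}(x-n)^{-3/2}\big)\Big], \tag{A2}
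$$

where $\alpha(x)=\sqrt{x^2-n^2}-n\arccos(n/x)-\pi/4$.

Let $Y$ be a large constant, and suppose first that $p\ge Yn^{1/3}$. On $[n+p/2,n+p]$, the squared prefactor in Eq. (A2) is of order $(np)^{-1/2}$, and the error term is $O(Y^{-3/2})$. The derivative $\alpha'=\sqrt{1-n^2/x^2}$ is increasing and of order $\sqrt{p/n}$. Integration by parts over this interval gives

$$
\int\cos^2\alpha\,dx=p/4+O\big(\sqrt{n/p}\,\big)=p/4+O\big(pY^{-3/2}\big).
$$

For $Y$ large enough, it follows that $\int_n^{n+p}J_n^2\,dx\gtrsim\sqrt{p/n}$.

Now fix this $Y$ and let $p<Yn^{1/3}$. Since $\mathrm{Ai}(0)\ne0$, the mean of $\mathrm{Ai}^2$ over $[-y,0]$ is bounded below for $0<y\le2^{1/3}Y$. Equation (A1) then gives $\int_n^{n+p}J_n^2\,dx\gtrsim pn^{-2/3}$ for large $n$. ∎

## Appendix B: Construction of the finite-order evolution

Here we prove Lemma 3. Factor $2n$ into powers $Q$ of distinct primes $q$. Write $\zeta=e^{i\pi/n}=\prod_Q\zeta_Q$, where $\zeta_Q$ is a primitive $Q$th root of unity. Then $\mathbb Z[\zeta]\cong\bigotimes_Q\mathbb Z[\zeta_Q]$. The integer relations among the powers of $\zeta_Q$ are generated by the vanishing sums over cosets of the subgroup of order $q$ in $\mathbb Z/Q$.

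Suppose that each $\phi_Q:\mathbb Z/Q\to\mathbb F_{11}$ is even and sums to zero on each such coset. Then $\zeta^k\mapsto\phi(k):=\prod_Q\phi_Q(k)$ extends to an additive map $\mathbb Z[\zeta]\to\mathbb F_{11}$. This map sends $E_k=\zeta^k+\zeta^{-k}$ to $2\phi(k)$. Hence $\sum_k\ell_kE_k=0$ implies $\sum_k\ell_k\phi(k)=0$ in $\mathbb F_{11}$. The unitary $V$ with eigenvalues $e^{2\pi i\phi(k)/11}$ therefore lies in $\mathcal T$ and has property 1. It remains to choose the $\phi_Q$.

**Odd primes.** The nonzero squares modulo 11 form the group $\mathcal Q=\{1,3,4,5,9\}$. It is generated by 3, contains $-2$, does not contain $-1$, and its elements sum to zero.

Choose $x_1,\dots,x_{(q-1)/2}\in\mathcal Q$ as follows. Start with the one of

$$
(1),\quad(1,3),\quad(1,1,1),\quad(1,1,1,1),\quad(1,1,1,1,1)
$$

whose length is congruent to $(q-1)/2$ modulo 5, and append copies of $(1,3,4,5,9)$. The total lies in $\mathcal Q$. Setting $x_{-j}=x_j$ and $x_0=-2\sum_{j\ge1}x_j$ gives an even pattern on $\mathbb Z/q$ with values in $\mathcal Q$ and sum zero.

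Place this pattern on the subgroup of order $q$ in $\mathbb Z/Q$. The other cosets come in pairs exchanged by negation. On one member of the $\nu$th pair place $3^\nu$ times the pattern, and extend evenly to the other member. This defines $\phi_Q$ with values in $\mathcal Q$.

Each value has frequency $1/5+O(1/q)$ because of the appended strings. It also has frequency $1/5+O(q/Q)$ because of the factors $3^\nu$. Since $\max\{q,Q/q\}\ge\sqrt Q$, every frequency is at least $1/6$ once $Q$ exceeds an absolute constant $Q_0$.

**The prime two.** Take $\phi_2(k)=(-1)^k$ for $Q=2$, and $\phi_4=(1,0,-1,0)$ on the residues $0,1,2,3$ for $Q=4$. For $Q\ge8$, let $\phi_Q(k)$ be the sign of $\cos(2\pi k/Q)$ for odd $k$, and zero for even $k$. Each of these functions is even and satisfies $\phi_Q(k+Q/2)=-\phi_Q(k)$. Each value it takes has frequency at least $1/4$.

**Properties 2 and 4.** If $n$ is odd, then $\phi(k)\in\mathcal Q$ for even $k$ and $\phi(k)\in-\mathcal Q$ for odd $k$. These sets are disjoint and omit zero. If $n$ is even, $\phi$ vanishes on exactly one parity class. That class has weight $1/2$, because $\sum_k(-1)^kw_k=0$. This proves both properties.

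**Property 3.** If some odd factor $Q$ exceeds $Q_0$, the Chinese remainder theorem shows that the product of the odd $\phi_Q$ takes each value in $\mathcal Q$ with frequency at least $1/6$. Otherwise the odd part of $n$ is bounded. In both cases, every value taken by $\phi$ has frequency at least some absolute $c>0$ on $\mathbb Z/2n$.

By evenness, a value that occurs on $\{1,\dots,N\}$ occurs there at least $\max\{1,cn-1\}\ge cn/2$ times. Fewer than $cn/4$ indices have $\min(k,n-k)<cn/8$, and all other indices have $\sin\theta_k\ge c/4$. The total weight of that value is therefore at least $c^3/32=:c_0$. ∎
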